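\documentclass{amsart}

\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem*{maintheorem}{Theorem}
\newtheorem*{longtheorem}{Theorem \ref{long}}
\newtheorem*{shorttheorem}{Theorem \ref{short}}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\K}{\mathbf{K}}
\newcommand{\Klong}{\K_{(\lambda,\geq\kappa)}}
\newcommand{\LS}{\operatorname{LS}}
\newcommand{\cof}{\operatorname{cf}}
\newcommand{\lea}{\leq_{\K}}
\newcommand{\leu}{\leq_{\K}^{u}}
\newcommand{\gtp}{\mathbf{gtp}}
\newcommand{\gS}{\mathbf{gS}}
\newcommand{\rest}{\mathord{\upharpoonright}}
\newcommand{\dnf}{\mathord{\text{\ooalign{$\smile$\cr\hidewidth\raisebox{0.45ex}{$\vert$}\hidewidth\cr}}}}
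\newcommand{\kap}{\kappa(\dnf,\K_\lambda,\leu)}

\title{A short proof of the spectrum theorem for limit models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the following theorem of Beard and Mazari-Armida.

\begin{maintheorem}
Consider an $\aleph_0$-tame abstract elementary class $\K$, stable in $\lambda\geq\LS(\K)$, such that $\K_\lambda$ has amalgamation, joint embedding and no maximal models. Let $\dnf$ be an independence relation on $\K_\lambda$ with uniqueness, extension, non-forking amalgamation, universal continuity, and $(\geq\kappa)$-local character for some regular $\kappa\leq\lambda$. If $\cof(\delta_1)<\cof(\delta_2)$, then a $(\lambda,\delta_1)$-limit model and a $(\lambda,\delta_2)$-limit model over $M$ are isomorphic over $M$ exactly when $\cof(\delta_1)\geq\kap$.
\end{maintheorem}

The isomorphisms come from a single matrix of amalgams, and no towers are needed. The non-isomorphisms are obtained without splitting. The argument also proves the sharper form that Beard and Mazari-Armida give for each implication.
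\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A $(\lambda,\delta)$-limit model in an abstract elementary class (AEC) is the union of a chain of $\delta$ models of size $\lambda$, each universal over the previous one. A back and forth argument shows that its isomorphism type depends only on $\cof(\delta)$. Deciding when two different cofinalities give the same model has been much harder.

The usual tool is the theory of \emph{towers}. It was begun by Shelah and Villaveces \cite{ShVi}, developed by VanDieren \cite{Van06,Van16} and by Grossberg, VanDieren and Villaveces \cite{GVV}, and streamlined by Vasey \cite{Vas19}. Boney and VanDieren \cite{BoVa} carried it to strictly stable classes. Beard and Mazari-Armida \cite[5.1]{BM} then proved the theorem in the abstract, which settles the question in the presence of $\aleph_0$-tameness and a suitable independence relation. Beard \cite{Bea25} has since weakened the axioms needed for the positive half, using a more elaborate kind of tower.

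Here we prove the theorem of Beard and Mazari-Armida directly. Beyond the basics of AECs, we quote only three classical facts on universal extensions (Fact \ref{facts}). The statements below are made under the standing assumptions of Subsection \ref{basic}. The first one contains \cite[3.1]{BM}.

\begin{longtheorem}
Let $\kappa\leq\lambda$ be regular. Suppose that the $(\lambda,\geq\kappa)$-limit models, or the models of some larger subclass of $\K_\lambda$, carry an independence relation with uniqueness, non-forking amalgamation, universal continuity* and $(\geq\kappa)$-local character. Then any two $(\lambda,\geq\kappa)$-limit models are isomorphic, and any two over $M$ are isomorphic over $M$.
\end{longtheorem}

The proof in \cite{BM} orders towers and establishes three extension results for them. It then finds reduced extensions by a club argument in $\lambda^+$, shows that reduced towers are continuous at points of large cofinality, and interleaves reduced towers with full towers on growing index sets. We replace all of this by one recursion. It builds a matrix of models entry by entry, and each entry has to respect the types of at most two elements. The unions of the columns show that the union of the matrix is a limit model of one length, and the unions of the rows show that it is a limit model of the other.

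The idea of such a matrix, with two families of elements realising non-forking extensions, is Shelah's. He used it to prove uniqueness of limit models in good frames \cite[II.4.8]{Sh09}, and Boney \cite[\S 9]{Bon14} wrote that proof out with a coherent system of embeddings. This is the closest earlier work. Their matrix is continuous in both coordinates, and their proof does not apply as it stands. A row at a limit index is then a union of earlier rows, so nothing makes it a universal chain, while our continuity axiom speaks only of universal chains. Its models may also lie outside the domain of the relation.

Our observation is that the matrix need not be continuous anywhere. We take \emph{every} entry to be a new long limit model over an amalgam of the earlier entries. All rows and columns are then universal chains on which the relation is defined. A similar device is used in \cite[\S 3.1]{BM} to extend a tower through a limit level. A matrix formed from two towers occurs in \cite{Bea26}, but there the uniqueness of long limit models is an input.

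The second statement contains \cite[4.1]{BM}.

\begin{shorttheorem}
Let $\dnf$ be an independence relation on $\K_\lambda$ with universal continuity and $(\geq\kappa)$-local character for some regular $\kappa\leq\lambda$. Suppose $\cof(\delta_1)<\cof(\delta_2)$ and $\K$ is $(<\cof(\delta_2))$-tame. If a $(\lambda,\delta_1)$-limit model is isomorphic to a $(\lambda,\delta_2)$-limit model, then $\cof(\delta_1)\geq\kap$.
\end{shorttheorem}

As in \cite{BM}, the key step is to realise a type over a small set of witnesses, an argument taken from Vasey \cite[4.6]{Vas22}. We apply it to $\dnf$ itself. This removes the comparison of $\dnf$ with splitting in \cite[\S 4.1]{BM}, and with it the assumptions of uniqueness and extension.

Section 2 fixes the definitions. Sections 3 and 4 prove the two statements above, and Section 5 combines them.

\section{Preliminaries}

For background on AECs and Galois types see \cite{Bal09}. Our terminology follows \cite{BM}.

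\subsection{Basic notions}\label{basic}

\emph{Throughout the paper, $\K$ is an AEC stable in $\lambda\geq\LS(\K)$, and $\K_\lambda$ has amalgamation, joint embedding and no maximal models.} Models belong to $\K_\lambda$ and embeddings are $\K$-embeddings. Chains are $\lea$-increasing and of length less than $\lambda^+$; they need not be continuous. Products such as $\lambda\cdot\delta$ are ordinal products, and a \emph{multiple of $\lambda$} is an ordinal $\lambda\cdot\eta$ with $\eta\geq0$. Recall that a directed system of at most $\lambda$ models and embeddings has a direct limit in $\K_\lambda$.

We write $\gtp(a/X,N)$ for the Galois type of an element $a$ over a set $X$ in $N$, and $\gS(M)$ for the set of types over a model $M$. The class $\K$ is \emph{$(<\theta)$-tame} if distinct types over a model have distinct restrictions to some subset of size less than $\theta$. It is \emph{$\aleph_0$-tame} if it is $(<\aleph_1)$-tame.

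Given $C\lea A$ and $C\lea B$, an \emph{amalgam} of $A$ and $B$ over $C$ is a model $D$ with embeddings of $A$ and $B$ into $D$ that agree on $C$. When working in $D$ we identify $A$ and $B$ with their images.

\begin{remark}\label{one-element}
If $a\in A$, $q\in\gS(B)$ and $\gtp(a/C,A)=q\rest C$, then $a$ realises $q$ in some amalgam of $A$ and $B$ over $C$. Indeed, write $q=\gtp(c/B,B')$. Equality of the types over $C$ gives an amalgam of $A$ and $B'$ over $C$ in which $a$ and $c$ have the same image.
\end{remark}

\subsection{Limit models}

\begin{defin}
We write $M\leu N$, and call $N$ \emph{universal over $M$}, if $M\lea N$ and every extension of $M$ in $\K_\lambda$ embeds into $N$ over $M$. A chain $\langle M_i:i<\delta\rangle$ of limit length is \emph{universal} if $M_i\leu M_{i+1}$ for all $i<\delta$. Its union is called a \emph{$(\lambda,\delta)$-limit model (over $M_0$)}. For regular $\kappa\leq\lambda$, a \emph{$(\lambda,\geq\kappa)$-limit model} is a $(\lambda,\delta)$-limit model with $\cof(\delta)\geq\kappa$, and $\Klong$ is the class of these.
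\end{defin}

If $M\leu N$, then $N$ realises every type over $M$, and by amalgamation $M'\leu N'$ whenever $M'\lea M$ and $N\lea N'$. So a universal chain stays universal if we pass to a cofinal subchain, shrink its first model, or make it continuous by replacing each term of limit index with the union of the earlier terms. In particular, requiring continuity would give the same limit models.

\begin{fact}\label{facts}\leavevmode
\begin{enumerate}
\item \cite[2.9]{GrVa} For every $M$ and every limit $\delta<\lambda^+$ there is a $(\lambda,\delta)$-limit model over $M$.
\item \cite[1.3.6]{ShVi} If $\cof(\delta_1)=\cof(\delta_2)$, then a $(\lambda,\delta_1)$-limit model and a $(\lambda,\delta_2)$-limit model are isomorphic. If both are limit models over $M$, they are isomorphic over $M$.
\item \cite[2.12]{GrVa} If $\langle N_i:i<\lambda\rangle$ is a chain in which each $N_{i+1}$ realises every type over $N_i$, then $\bigcup_{i<\lambda}N_i$ is universal over $N_0$.
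\end{enumerate}
\end{fact}

In (3) it does not matter whether the chain is assumed continuous: types extend to larger models, so the hypothesis survives the replacement just described.

\subsection{Independence relations}

Let $\K'$ be a class closed under isomorphism with $\Klong\subseteq\K'\subseteq\K_\lambda$ for some regular $\kappa\leq\lambda$. Every model has an extension in $\K'$, so types over members of $\K'$ are the same whether computed in $\K'$ or in $\K$.

An \emph{independence relation} $\dnf$ on $\K'$ specifies, for $M_0\lea M$ in $\K'$ and $p\in\gS(M)$, whether $p$ \emph{does not fork over} $M_0$. It must be \emph{invariant} under isomorphisms and \emph{monotone}: if $p$ does not fork over $M_0$ and $M_0\lea M_1\lea M_2\lea M$ are in $\K'$, then $p\rest M_2$ does not fork over $M_1$. This is the definition of \cite{BM} expressed in terms of types, with monotonicity and base monotonicity merged.

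\begin{defin}\label{properties}
An independence relation $\dnf$ on $\K'$ may have the following properties. All models named, other than unions of chains, range over $\K'$, and all chains have limit length.
\begin{enumerate}
\item \emph{Uniqueness}: two types over $N$ that do not fork over $M$ and agree on $M$ are equal.
\item \emph{Extension}: a type over $M$ that does not fork over $M_0$ extends, for each $N$ with $M\lea N$, to a type over $N$ that does not fork over $M_0$.
\item \emph{Non-forking amalgamation}: if $C\lea A$, $C\lea B$, $a\in A$ and $b\in B$, then $A$ and $B$ have an amalgam $D$ over $C$ such that neither $\gtp(a/B,D)$ nor $\gtp(b/A,D)$ forks over $C$.
\item \emph{$\gamma$-local character}, for regular $\gamma\leq\lambda$: if $\langle M_i:i<\gamma\rangle$ is a universal chain with union in $\K'$, then each type over the union does not fork over some $M_i$. If this holds for all regular $\gamma\in[\kappa,\lambda]$, we speak of \emph{$(\geq\kappa)$-local character}.
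\item \emph{Universal continuity}, for $\K'=\K_\lambda$: if $p$ is a type over the union of a universal chain $\langle M_i:i<\delta\rangle$ and no $p\rest M_i$ forks over $M_0$, then $p$ does not fork over $M_0$.
\item \emph{Universal continuity*}: if $p$ and $q$ are types over the union of a universal chain $\langle M_i:i<\delta\rangle$, and for every $i$ we have $p\rest M_i=q\rest M_i$ and this type does not fork over $M_0$, then $p=q$.
\end{enumerate}
For $\dnf$ on $\K_\lambda$, the least $\mu\leq\lambda$ such that $\gamma$-local character holds for all regular $\gamma\in[\mu,\lambda]$ is denoted $\kap$.
\end{defin}

\begin{remark}\label{conventions}
By passing to cofinal subchains, (4) applies to every length of cofinality $\gamma$, and it is enough to assume (5) for regular lengths. For $\dnf$ on $\K_\lambda$, restricting (4) to continuous chains changes nothing, by monotonicity. Hence $\kap$ is the cardinal so denoted in \cite{BM}. Property (6) is only the uniqueness clause of the property of that name in \cite[3.2]{BM}. It follows at once from (1) and (5).
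\end{remark}

\section{Long limit models}

This section proves the following result.

\begin{theorem}\label{long}
Under Hypothesis \ref{hyp}, any two $(\lambda,\geq\kappa)$-limit models are isomorphic, and any two $(\lambda,\geq\kappa)$-limit models over the same model $M$ are isomorphic over $M$.
\end{theorem}

\begin{hypothesis}\label{hyp}
The cardinal $\kappa\leq\lambda$ is regular, $\Klong\subseteq\K'\subseteq\K_\lambda$, and $\dnf$ is an independence relation on $\K'$ with uniqueness, non-forking amalgamation, universal continuity* and $(\geq\kappa)$-local character.
\end{hypothesis}

We assume Hypothesis \ref{hyp} for the whole section. The hypothesis of \cite[3.1]{BM} implies it, with $\K'=\Klong$.

\begin{lemma}\label{ext}
If $M\lea N$ are in $\K'$, then each $p\in\gS(M)$ has a unique extension $p^N\in\gS(N)$ that does not fork over $M$. If also $N\lea N'\in\K'$, then $p^{N'}\rest N=p^N$ and $(p^N)^{N'}=p^{N'}$.
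\end{lemma}

\begin{proof}
Write $p=\gtp(a/M,A)$ with $A\in\K'$. Non-forking amalgamation of $A$ and $N$ over $M$ gives the extension, and uniqueness says there is only one. By monotonicity, $p^{N'}\rest N$ does not fork over $M$ and $p^{N'}$ does not fork over $N$. The two equations now follow from uniqueness.
\end{proof}

\subsection{The matrix}

Fix regular cardinals $\delta_1,\delta_2\in[\kappa,\lambda]$ and put
\[\alpha=\lambda\cdot\lambda\cdot\delta_1,\qquad\beta=\lambda\cdot\lambda\cdot\delta_2.\]
These ordinals have cardinality $\lambda$ and cofinalities $\delta_1$ and $\delta_2$. We order $\alpha\times\beta$ coordinatewise.

\begin{prop}\label{matrix}
For every model $M$ there are models $M_{i,j}\in\K'$, for $i<\alpha$ and $j<\beta$, with the following properties.
\begin{enumerate}
\item $M\lea M_{0,0}$, and $M_{i',j'}\leu M_{i,j}$ whenever $(i',j')<(i,j)$.
\item If $i$ is a multiple of $\lambda$ and $p\in\gS(M_{i,j})$, then some $a\in M_{i+\lambda,j}$ realises $p^{M_{i,j'}}$ for all $j'\in[j,\beta)$.
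\item If $j$ is a multiple of $\lambda$ and $q\in\gS(M_{i,j})$, then some $b\in M_{i,j+\lambda}$ realises $q^{M_{i',j}}$ for all $i'\in[i,\alpha)$.
\end{enumerate}
\end{prop}

\begin{proof}
Call $[i,i+\lambda)$ a \emph{block} if $i$ is a multiple of $\lambda$, and let $s^\circ$ be the first element of the block containing $s$. Fix maps
\[s\mapsto(j_s,\xi_s)\ \text{ from $\alpha$ to $\beta\times\lambda$},\qquad t\mapsto(i_t,\zeta_t)\ \text{ from $\beta$ to $\alpha\times\lambda$},\]
whose restrictions to each block are surjective. As soon as $M_{i,j}$ has been built, we use stability to list $\gS(M_{i,j})$ in length $\lambda$, allowing repetitions. Let $p_s$ be the $\xi_s$-th type over $M_{s^\circ,j_s}$, and let $q_t$ be the $\zeta_t$-th type over $M_{i_t,t^\circ}$.

We build models satisfying (1), together with elements $a_s\in M_{s+1,j_s}$ for $s<\alpha$ and $b_t\in M_{i_t,t+1}$ for $t<\beta$, such that
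\begin{enumerate}[(a)]
\item $\gtp(a_s/M_{s,j},M_{s+1,j})=p_s^{M_{s,j}}$ for all $j\geq j_s$;
\item $\gtp(b_t/M_{i,t},M_{i,t+1})=q_t^{M_{i,t}}$ for all $i\geq i_t$.
\end{enumerate}

\smallskip
\textbf{Why this suffices.} Given $i$, $j$ and $p$ as in (2), some $s\in[i,i+\lambda)$ has $j_s=j$ and $p_s=p$. Then $a_s\in M_{i+\lambda,j}$. For $j'\geq j$ this element realises $p^{M_{s,j'}}$ by (a), and hence the restriction $p^{M_{i,j'}}$. Likewise (b) gives (3).

\smallskip
\textbf{The construction.} Amalgams need not be disjoint, so we actually build a commuting system of embeddings $M\to M_{0,0}$ and $M_{i',j'}\to M_{i,j}$ for $(i',j')\leq(i,j)$. We suppress these embeddings from the notation and read unions as direct limits. At the end we replace every model by its image in the direct limit of the whole system. This turns the embeddings into inclusions and preserves (1), (a) and (b), which are invariant under isomorphism.

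We treat the pairs $(i,j)$ in lexicographic order. At stage $(i,j)$ let
\[A=\bigcup_{j'<j}M_{i,j'},\qquad B=\bigcup_{i'<i}M_{i',j},\qquad C=\bigcup_{i'<i,\ j'<j}M_{i',j'},\]
where an empty union means $M$. We shall choose an amalgam $D$ of $A$ and $B$ over $C$, and take $M_{i,j}$ to be a $(\lambda,\kappa)$-limit model over $D$.
\[
\begin{tikzcd}
B \arrow[r,dashed] & D \arrow[r,dashed] & M_{i,j}\\
C \arrow[u] \arrow[r] & A \arrow[u,dashed] &
\end{tikzcd}
\]
For $(i',j')<(i,j)$, the model $M_{i',j'}$ maps into $A$ if $j'<j$ and into $B$ if $i'<i$. If both inequalities hold, both maps factor through $C$. So any choice of $D$ extends the commuting system. It also gives (1), since $D\leu M_{i,j}\in\K'$.

Say that $a_s$ is \emph{active} at this stage if $i=s+1$ and $j_s<j$, and that $b_t$ is \emph{active} if $j=t+1$ and $i_t<i$. If $a_s$ is active, then $a_s\in A$ and $B=M_{s,j}$, and (a) asks that $a_s$ realise $p_s^B$ in $D$. If $b_t$ is active, then $b_t\in B$ and $A=M_{i,t}$, and (b) asks that $b_t$ realise $q_t^A$ in $D$. There are no other demands on $D$. If no element is active, any amalgam will do.

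\emph{Case 1: exactly one element is active.} By symmetry, suppose it is $a_s$. Then $C$ is the union of the models $M_{s,j'}$ with $j_s\leq j'<j$. By (a) and Lemma \ref{ext}, both $\gtp(a_s/C,A)$ and $p_s^B\rest C$ restrict on each of these models to $p_s^{M_{s,j'}}$, a type that does not fork over $M_{s,j_s}$. It follows that
\[\gtp(a_s/C,A)=p_s^B\rest C.\]
Indeed, if $j$ is a successor then $C$ is one of these models. If $j$ is a limit then they form a universal chain in $\K'$ by (1), and universal continuity* applies. Remark \ref{one-element} now provides $D$.

\emph{Case 2: both $a_s$ and $b_t$ are active.} Then $C=M_{s,t}$, $A=M_{s+1,t}$ and $B=M_{s,t+1}$ all lie in $\K'$. By (a) and (b), $a_s$ realises $p_s^C$ in $A$ and $b_t$ realises $q_t^C$ in $B$. Let $D$ be given by non-forking amalgamation for $a_s$ and $b_t$. By Lemma \ref{ext}, in $D$ the element $a_s$ realises $(p_s^C)^B=p_s^B$ and the element $b_t$ realises $(q_t^C)^A=q_t^A$.

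This defines $M_{i,j}$, and it remains to introduce the new elements. If $(i,j)=(s+1,j_s)$, then $p_s$ is already defined. Since $M_{s,j}\leu M_{i,j}$, we can choose $a_s\in M_{i,j}$ realising $p_s^{M_{s,j}}$. In the same way, if $(i,j)=(i_t,t+1)$, we choose $b_t\in M_{i,j}$ realising $q_t^{M_{i,t}}$. This completes the stage.
\end{proof}

\subsection{The main result}

\begin{proof}[Proof of Theorem \ref{long}]
By Fact \ref{facts}(2) it is enough to find, for each $M$ and all regular $\delta_1,\delta_2\in[\kappa,\lambda]$, one model that is both a $(\lambda,\delta_1)$-limit model and a $(\lambda,\delta_2)$-limit model over $M$. Take the matrix of Proposition \ref{matrix}, let $N$ be its union, and put $N_i=\bigcup_{j<\beta}M_{i,j}$ for $i<\alpha$. Each column $\langle M_{i,j}:j<\beta\rangle$ is a universal chain and $\cof(\beta)\geq\kappa$, so $N_i\in\K'$.

We claim that if $i<\alpha$ is a multiple of $\lambda$, then $N_{i+\lambda}$ realises every $r\in\gS(N_i)$. By local character, $r$ does not fork over some $M_{i,j}$. Let $p=r\rest M_{i,j}$, and take $a\in M_{i+\lambda,j}$ as in Proposition \ref{matrix}(2). For every $j'\geq j$, both $r$ and $\gtp(a/N_i,N)$ restrict on $M_{i,j'}$ to $p^{M_{i,j'}}$, which does not fork over $M_{i,j}$. By universal continuity* the two types are equal, proving the claim.

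For such $i$, Fact \ref{facts}(3) applied to $\langle N_{i+\lambda\cdot\eta}:\eta<\lambda\rangle$ gives $N_i\leu N_{i+\lambda\cdot\lambda}$. Thus $\langle N_{\lambda\cdot\lambda\cdot\xi}:\xi<\delta_1\rangle$ is a universal chain with union $N$. Since $M\lea N_0$, the model $N$ is a $(\lambda,\delta_1)$-limit model over $M$. Exchanging the two coordinates, and using Proposition \ref{matrix}(3), shows that $N$ is also a $(\lambda,\delta_2)$-limit model over $M$.
\end{proof}

\section{Short limit models}

We turn to the converse. Hypothesis \ref{hyp} is no longer assumed.

\begin{theorem}\label{short}
Let $\dnf$ be an independence relation on $\K_\lambda$ with universal continuity and $(\geq\kappa)$-local character for some regular $\kappa\leq\lambda$. Let $\delta_1,\delta_2<\lambda^+$ be limit ordinals with $\cof(\delta_1)<\cof(\delta_2)$, and suppose $\K$ is $(<\cof(\delta_2))$-tame. If a $(\lambda,\delta_1)$-limit model is isomorphic to a $(\lambda,\delta_2)$-limit model, then $\cof(\delta_1)\geq\kap$.
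\end{theorem}

The following observation is known; compare \cite[Lemma 11]{BGVV}.

\begin{lemma}\label{up}
If an independence relation on $\K_\lambda$ has universal continuity and $\delta$-local character, then it has $(\geq\delta)$-local character.
\end{lemma}

\begin{proof}
Let $\gamma\in(\delta,\lambda]$ be regular. Suppose $p$ is a type over the union of a universal chain $\langle M_i:i<\gamma\rangle$ and forks over every $M_i$. Universal continuity, applied to the tails of the chain, gives for each $i$ some $i'>i$ such that $p\rest M_{i'}$ forks over $M_i$. Since $\gamma$ is regular, there is therefore an increasing sequence $\langle i_\xi:\xi<\delta\rangle$ in $\gamma$ such that each $p\rest M_{i_{\xi+1}}$ forks over $M_{i_\xi}$. The restriction of $p$ to $\bigcup_{\xi<\delta}M_{i_\xi}$ then contradicts $\delta$-local character.
\end{proof}

\begin{proof}[Proof of Theorem \ref{short}]
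Put $\delta=\cof(\delta_1)$ and $\theta=\cof(\delta_2)$. By Lemma \ref{up} it is enough to prove $\delta$-local character. Let $\langle M_i:i<\delta\rangle$ be a universal chain with union $N$, and let $p\in\gS(N)$. By Fact \ref{facts}(2) and the assumed isomorphism, $N$ is also the union of a universal chain $\langle N_j:j<\theta\rangle$.

Fix $i<\delta$. As $M_i\leu M_{i+1}$, there is a $(\lambda,\kappa)$-limit model $L$ over $M_i$ with $L\lea M_{i+1}$. By $\kappa$-local character, $p\rest L$ does not fork over some $L'$ with $M_i\lea L'\leu L$. Choose an embedding $f_i:N\to L$ fixing $L'$, and let
\[p_i=f_i^{-1}\bigl(p\rest f_i[N]\bigr)\in\gS(N).\]
By monotonicity and invariance, $p_i$ does not fork over $L'$, and hence does not fork over $M_{i+1}$. So it suffices to show that $p=p_i$ for some $i$.

Suppose not. By tameness, for each $i<\delta$ there is $X_i\subseteq N$ with $|X_i|<\theta$ and $p\rest X_i\neq p_i\rest X_i$. Since $\theta$ is regular and $\delta<\theta$, some $N_j$ contains all the sets $X_i\cup f_i[X_i]$. Let $b\in N_{j+1}$ realise $p\rest N_j$, and pick $i$ with $b\in M_i$. Then $f_i(b)=b$, so
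\[p_i\rest X_i=f_i^{-1}\bigl(p\rest f_i[X_i]\bigr)=f_i^{-1}\bigl(\gtp(b/f_i[X_i],f_i[N])\bigr)=\gtp(b/X_i,N)=p\rest X_i.\]
This contradicts the choice of $X_i$.
\end{proof}

\section{The general result}

We can now deduce the theorem of Beard and Mazari-Armida \cite[5.1]{BM}. The standing assumptions of Subsection \ref{basic} remain in force.

\begin{theorem}\label{main}
Suppose $\K$ is $\aleph_0$-tame. Let $\dnf$ be an independence relation on $\K_\lambda$ with uniqueness, extension, non-forking amalgamation, universal continuity, and $(\geq\kappa)$-local character for some regular $\kappa\leq\lambda$. Take limit ordinals $\delta_1,\delta_2<\lambda^+$ with $\cof(\delta_1)<\cof(\delta_2)$, and a $(\lambda,\delta_l)$-limit model $N_l$ for $l=1,2$. Then
\[N_1\cong N_2\iff\cof(\delta_1)\geq\kap.\]
If each $N_l$ is a $(\lambda,\delta_l)$-limit model over the same $M$, these conditions are also equivalent to $N_1$ and $N_2$ being isomorphic over $M$.
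\end{theorem}

\begin{proof}
Suppose $\cof(\delta_1)\geq\kap$. Then $\dnf$ has $(\geq\cof(\delta_1))$-local character, and it has universal continuity* by Remark \ref{conventions}. So Hypothesis \ref{hyp} holds with $\K'=\K_\lambda$ and with $\cof(\delta_1)$ in place of $\kappa$. Theorem \ref{long} gives an isomorphism from $N_1$ to $N_2$, which can be taken to fix $M$ when both are limit models over $M$.

Conversely, suppose $N_1\cong N_2$. Since $\cof(\delta_2)\geq\aleph_1$, the class $\K$ is $(<\cof(\delta_2))$-tame, and Theorem \ref{short} gives $\cof(\delta_1)\geq\kap$.
\end{proof}

\begin{thebibliography}{BGVV17}

\bibitem[Bal09]{Bal09}
J.~T. Baldwin, \emph{Categoricity}, University Lecture Series 50, American Mathematical Society, 2009.

\bibitem[Bea25]{Bea25}
J.~Beard, \emph{Long limit models are isomorphic assuming a splitting-like relation}, arXiv:2511.18665.

\bibitem[Bea26]{Bea26}
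J.~Beard, \emph{Disjoint non-forking amalgamation in stable AECs}, arXiv:2601.12439.

\bibitem[BM25]{BM}
J.~Beard and M.~Mazari-Armida, \emph{On the spectrum of limit models}, arXiv:2503.11605.

\bibitem[Bon14]{Bon14}
W.~Boney, \emph{Tameness and extending frames}, J. Math. Log. 14 (2014); arXiv:1308.6006.

\bibitem[BGVV17]{BGVV}
W.~Boney, R.~Grossberg, M.~VanDieren and S.~Vasey, \emph{Superstability from categoricity in abstract elementary classes}, Ann. Pure Appl. Logic 168 (2017); arXiv:1609.07101.

\bibitem[BV15]{BoVa}
W.~Boney and M.~VanDieren, \emph{Limit models in strictly stable abstract elementary classes}, arXiv:1508.04717.

\bibitem[GV06]{GrVa}
R.~Grossberg and M.~VanDieren, \emph{Galois-stability for tame abstract elementary classes}, J. Math. Log. 6 (2006), 25--49.

\bibitem[GVV16]{GVV}
R.~Grossberg, M.~VanDieren and A.~Villaveces, \emph{Uniqueness of limit models in classes with amalgamation}, Math. Log. Q. 62 (2016); arXiv:math/0509338.

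\bibitem[She09]{Sh09}
S.~Shelah, \emph{Classification Theory for Abstract Elementary Classes}, Studies in Logic 18, College Publications, 2009.

\bibitem[SV99]{ShVi}
S.~Shelah and A.~Villaveces, \emph{Toward categoricity for classes with no maximal models}, Ann. Pure Appl. Logic 97 (1999), 1--25.

\bibitem[Van06]{Van06}
M.~VanDieren, \emph{Categoricity in abstract elementary classes with no maximal models}, Ann. Pure Appl. Logic 141 (2006), 108--147.

\bibitem[Van16]{Van16}
M.~VanDieren, \emph{Superstability and symmetry}, Ann. Pure Appl. Logic 167 (2016), 1171--1183.

\bibitem[Vas19]{Vas19}
S.~Vasey, \emph{The categoricity spectrum of large abstract elementary classes}, Selecta Math. (N.S.) 25 (2019).

\bibitem[Vas22]{Vas22}
S.~Vasey, \emph{On categoricity in successive cardinals}, J. Symb. Log. 87 (2022); arXiv:1810.10061.

\end{thebibliography}

\end{document}
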